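\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\g}{\mathfrak{S}}
\newcommand{\pt}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\bwt}{bwt}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\DQBPD}{DQBPD}
\DeclareMathOperator{\id}{id}

\tikzset{pipe/.style={blue,thick,rounded corners=4pt},
other/.style={red,thick,rounded corners=4pt}}
\newcommand{\tile}[1]{\begin{tikzpicture}[scale=.55]
\draw (0,0) rectangle (1,1);\draw[blue,thick] #1;\end{tikzpicture}}
\newcommand{\fourgrid}[2]{\begin{tikzpicture}[scale=.55]
\draw[gray,shift={(.5,-.5)}] (0,0) grid (4,-4);
\draw[pipe] (4.5,-2)--(4,-2)--(4,-4.5);
\draw[pipe] (4.5,-4)--(2,-4)--(2,-4.5);
#1
\node at (2.5,-5.2) {#2};\end{tikzpicture}}
\newcommand{\panel}[1]{\begin{tikzpicture}[scale=.75]
\path (-.7,-.7) rectangle (3.7,2.7);
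\draw[gray] (1,-.5)--(1,2.5) (-.5,1)--(3.5,1);
#1\end{tikzpicture}}
\newcommand{\cut}{\draw[pipe] (0,2.5)--(0,2);
\draw[pipe,dashed] (0,2)--(3,0);\draw[pipe,->] (3,0)--(3.5,0);
\node[left] at (0,2) {$v$};\node[below] at (3,0) {$v'$};
\node[below] at (0,0) {$m$};\fill (0,0) circle (.05);}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{setup}[theorem]{Setup}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\title{Doubly quantum bumpless pipe dreams}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Double Schubert polynomials can be quantized in each of their two alphabets. The resulting polynomials, studied by Kirillov, are the tridiagonal case of Fulton's universal double Schubert polynomials. When only one alphabet is quantized, Le, Ouyang, Tao, Restivo and Zhang expressed them as sums over quantum bumpless pipe dreams, whose pipes may not move to the right. We remove this restriction. Pipes that move in all four directions, together with closed loops of weight $-2$, give the polynomials with both sets of quantum parameters, for every permutation. The proof is a local cancellation argument that establishes the whole Monk rule for these diagrams.
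\end{abstract}

\maketitle

\section{Introduction}

The Schubert polynomials of Lascoux and Sch\"utzenberger \cite{LSch} represent the Schubert classes of the flag variety, and their double versions $\g_w(x,y)$ represent the equivariant classes. Lam, Lee and Shimozono \cite{LLS} wrote $\g_w(x,y)$ as a sum over bumpless pipe dreams. These are tilings of a square grid in which pipes travel left and down and each empty cell $(i,j)$ has weight $x_i-y_j$. Reflecting the grid explains the symmetry between the two alphabets.

Quantum cohomology leads to a deformation of the alphabet $x$ by parameters $q_1,q_2,\dots$. This gives the quantum Schubert polynomials \cite{FGP} and the quantum double Schubert polynomials $\g^q_w(x,y)$ \cite{KM,CF}. Signed algebraic expansions of these appear, for example, in \cite{Kir2,Sam}. Le, Ouyang, Tao, Restivo and Zhang \cite{LOTRZ} found a tiling formula for $\g_w^q(x,y)$, in which vertical dominoes are allowed and pipes may also move up. Pipes still may not move to the right, so the symmetry is lost.

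Algebraically, the symmetry is restored by quantizing $y$ with a second set of parameters $p_1,p_2,\dots$. The resulting polynomials $\g^{q,p}_w(x,y)$ were defined by Kirillov \cite{Kir}, and they specialize Fulton's universal double Schubert polynomials \cite{Ful}. The one indexed by the longest permutation first appeared in \cite{KM}, and corresponds to the diagonal in the tensor product of two quantum cohomology rings of the flag variety \cite[Remark 3]{Kir}. Kirillov gave determinantal formulas for this permutation and for Grassmannian permutations. To our knowledge, no tiling formula was known.

We define \emph{doubly quantum bumpless pipe dreams} (DQBPDs), in which pipes move in all four directions, dominoes lie either way, and closed loops occur. We prove that
\begin{equation}
\g^{q,p}_w(x,y)=\sum_{P\in\DQBPD(w)}\bwt(P)
\end{equation}
for every permutation $w$; see Theorem \ref{thm:main}. Setting $p=0$ gives the main theorem of \cite{LOTRZ} term by term. Like that formula, ours has cancellation.

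The proof in \cite{LOTRZ}, which builds on \cite{Wei}, checks one transition equation in a corner of the grid where the pipes are almost forced. Rightward moves destroy this rigidity. We instead prove every instance of Monk's rule, by an argument that does not use their theorem. We let one pipe take a diagonal shortcut across a rectangle, and count each such picture twice, with opposite signs, from the two remaining corners. Sorting the terms by what is found at the corner gives Monk's rule. The shortcut is modeled on the droop moves in Huang's bijective proof of the classical Monk rule \cite{Hua}, and one step extends her cross-bump swap. The new steps are the cancellation of loops and a telescoping sum along parallel pipes, which produces the quantum terms.

Section \ref{sec:background} recalls the polynomials. Section \ref{sec:main} defines DQBPDs and states the theorem. Shortcuts are introduced in Section \ref{sec:shortcuts}, stability is proved in Section \ref{sec:stability}, and the theorem is proved in Section \ref{sec:proof}. In Section \ref{sec:loops} we sum over the loops and obtain a determinantal form of the two-sided quantum Cauchy identity. Section \ref{sec:future} states what remains open.

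\section{Background}\label{sec:background}

Let $S_\infty=\bigcup_n S_n$, let $\ell$ be the length function, and let $t_{ab}=t_{ba}$ be the transposition of $a$ and $b$, so that $\ell(t_{ab})=2|a-b|-1$. For $a<b$ put
\[
q_{ab}=q_{ba}=q_aq_{a+1}\cdots q_{b-1},\qquad p_{ab}=p_{ba}=p_ap_{a+1}\cdots p_{b-1}.
\]
The bracket $[\,\cdot\,]$ is $1$ if the enclosed statement is true and $0$ otherwise. The cell $(i,j)$ lies in row $i$, counted from the top, and column $j$, counted from the left.

\subsection{Quantum Schubert polynomials}
Let $G_k$ be the tridiagonal $k\times k$ matrix with diagonal $x_1,\dots,x_k$, superdiagonal $q_1,\dots,q_{k-1}$ and subdiagonal entries $-1$. Let $E^k_i(x;q)$ be the coefficient of $\lambda^i$ in $\det(1+\lambda G_k)$. The Schubert polynomials $\g_w(x)$, $w\in S_\infty$, are a homogeneous basis of $\mathbb Z[x_1,x_2,\dots]$. Each is a unique integer combination of products $\prod_k e_{i_k}(x_1,\dots,x_k)$ of elementary symmetric polynomials. Replacing each factor by $E^k_{i_k}(x;q)$ gives the quantum Schubert polynomial $\g^q_w(x)$ \cite{FGP}.

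\subsection{Doubly quantum Schubert polynomials}
Define
\begin{equation}\label{eq:def}
\g^{q,p}_w(x,y)=\sum_{\substack{w=v^{-1}u\\ \ell(w)=\ell(u)+\ell(v)}}\g^q_u(x)\,\g^p_v(-y).
\end{equation}
This is the definition in \cite[\S4]{Kir}, with $p$ for $q'$ and $-y$ for $y$. It is Fulton's $\g_w(c,d)$ \cite[(10)]{Ful} at $c_i(k)=E^k_i(x;q)$ and $d_i(k)=E^k_i(y;p)$. By the Cauchy formulas recalled in \cite[\S3]{LS}, it equals $\g^q_w(x,y)$ when $p=0$ and $\g_w(x,y)$ when $q=p=0$.

We use two known forms of Monk's rule. Each is obtained by subtracting the rules for two consecutive simple reflections; see \cite{FGP} and \cite[Propositions 10 and 12]{LS}.

\begin{theorem}[Monk's rules]
For $w\in S_\infty$ and $a\ge1$, writing $t=t_{ab}$,
\begin{align}
x_a\g^q_w(x)&=\sum_{b\ne a}\sgn(b-a)\Big([\ell(wt)=\ell(w)+1]+q_{ab}[\ell(wt)=\ell(w)-\ell(t)]\Big)\g^q_{wt}(x),\label{eq:qmonk}\\
(x_a-y_{w(a)})\g_w(x,y)&=\sum_{b\ne a}\sgn(b-a)\,[\ell(wt)=\ell(w)+1]\,\g_{wt}(x,y).\label{eq:dmonk}
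\end{align}
\end{theorem}

\section{Doubly quantum bumpless pipe dreams}\label{sec:main}

\begin{definition}
A \emph{diagram} is a tiling of the $n\times n$ grid by the tiles
\begin{center}
\tile{(0,0)}\ \tile{(0,.5)--(1,.5)}\ \tile{(.5,0)--(.5,1)}\
\tile{(0,.5)--(1,.5) (.5,0)--(.5,1)}\
\tile{(1,.5) arc(90:180:.5)}\ \tile{(0,.5) arc(-90:0:.5)}\
\tile{(.5,0) arc(0:90:.5)}\ \tile{(.5,1) arc(180:270:.5)}\
\tikz[scale=.55]{\draw[fill=gray!25] (0,0) rectangle (1,2);}\
\tikz[scale=.55]{\draw[fill=gray!25] (0,0) rectangle (2,1);}
\end{center}
(empty, straight, cross, elbow and domino tiles) whose strands join up into $n$ \emph{pipes} and any number of closed \emph{loops}. Each pipe runs from the right border to the bottom border. \emph{Pipe $i$} starts in row $i$ and ends in column $w(i)$, and $w$ is the permutation of the diagram.

A \emph{doubly quantum bumpless pipe dream} is a diagram in which every cross tile is formed by two distinct pipes, and no two pipes cross twice. Those with permutation $w$ form the set $\DQBPD(w)$.
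\end{definition}

We regard a strand as a path through the centers of cells. An \emph{edge} is a segment joining the centers of two adjacent cells, or joining the center of a cell in the last column (last row) to the right (bottom) border. An edge is \emph{used} if a strand runs along it. In particular, the edge inside a domino is not used. Put $\sigma(e)=1$ if the edge or segment $e$ is horizontal, and $\sigma(e)=-1$ if it is vertical.

\begin{definition}\label{def:bwt}
Let $P$ be a diagram with no cross tile on a loop, and orient its loops arbitrarily. Its \emph{binomial weight} $\bwt(P)$ is the product of the following factors:
\begin{itemize}
\item $x_i-y_j$ for an empty tile at $(i,j)$;
\item $q_i$ for a domino in rows $i,i+1$, and $p_j$ for a domino in columns $j,j+1$;
\item $-q_i$ for a step up from row $i+1$ to row $i$, and $-p_j$ for a step to the right from column $j$ to column $j+1$;
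\item a \emph{sign} for each cross tile, which is $1$ if its strands move left and down or move right and up, and is $-1$ otherwise;
\item $-2$ for each loop.
\end{itemize}
\end{definition}

A closed path passes between two adjacent rows, or columns, equally often in each direction. So its step weights do not change when it is reversed, and $\bwt(P)$ is well defined.

\begin{theorem}\label{thm:main}
For every $w\in S_n$,
\[
\g^{q,p}_w(x,y)=\sum_{P\in\DQBPD(w)}\bwt(P).
\]
\end{theorem}

\begin{figure}[ht]
\centering
\fourgrid{\draw[pipe] (4.5,-1)--(3,-1)--(3,-4.5);
\draw[pipe] (4.5,-3)--(1,-3)--(1,-4.5);
\draw[pipe] (1,-1)--(2,-1)--(2,-2)--(1,-2)--cycle;}{$-2q_1p_1$}\qquad
\fourgrid{\draw[fill=gray!25] (.5,-.5) rectangle (2.5,-1.5);
\draw[pipe] (4.5,-1)--(3,-1)--(3,-4.5);
\draw[pipe] (4.5,-3)--(2,-3)--(2,-2)--(1,-2)--(1,-4.5);}{$-q_2p_1$}\qquad
\fourgrid{\draw[fill=gray!25] (.5,-.5) rectangle (1.5,-2.5);
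\draw[pipe] (4.5,-1)--(2,-1)--(2,-2)--(3,-2)--(3,-4.5);
\draw[pipe] (4.5,-3)--(1,-3)--(1,-4.5);}{$-q_1p_2$}\qquad
\fourgrid{\draw[pipe] (4.5,-1)--(1,-1)--(1,-2)--(3,-2)--(3,-4.5);
\draw[pipe] (4.5,-3)--(1,-3)--(1,-4.5);}{$p_1p_2$}
\caption{Four DQBPDs of $3412$ and their weights}\label{fig:example}
\end{figure}

\begin{example}
In a DQBPD of $3412$, at most one pipe enters the top left $2\times2$ block, and it then covers two or four cells of the block. There are fourteen DQBPDs, four of which are in Figure \ref{fig:example}. With $z_{ij}=x_i-y_j$,
\begin{align*}
\g^{q,p}_{3412}={}&z_{11}z_{12}z_{21}z_{22}+q_1(z_{11}z_{21}+z_{12}z_{22})+p_1(z_{11}z_{12}+z_{21}z_{22})+q_1^2+p_1^2-2q_1p_1\\
&-q_2(z_{11}z_{12}+p_1)-p_2(z_{11}z_{21}+q_1)+q_1q_2+p_1p_2.
\end{align*}
\end{example}

At $p=0$, only the diagrams without horizontal dominoes and rightward steps survive, and these have no loops. They are the quantum bumpless pipe dreams of \cite{LOTRZ}. A step up into a cell in row $i$ then contributes $-q_i$ at an elbow or straight tile, and $q_i$ at a cross once its sign is included. These are the weights used there, so we recover their result.

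\begin{corollary}[\cite{LOTRZ}]
The polynomial $\g^q_w(x,y)$ is the sum of $\bwt(P)$ over the $P\in\DQBPD(w)$ with no horizontal domino and no step to the right.
\end{corollary}

Reflecting a DQBPD in the main diagonal and reversing its pipes realizes the symmetry $\g^{q,p}_w(x,y)=\g^{p,q}_{w^{-1}}(-y,-x)$ term by term.

\subsection{Wirings and shortcuts}\label{sec:shortcuts}

A \emph{wiring} is a family of $n$ pipes and some loops in the square, with the same endpoints as in a diagram and with only transversal double points. The curves need not follow the grid. By the Jordan curve theorem, a loop crosses any other curve an even number of times, and two pipes cross an odd number of times exactly when they form an inversion. So a wiring with permutation $w$ has at least $\ell(w)$ crossings. We call it \emph{reduced} if it has exactly $\ell(w)$. In that case the inverted pairs cross once and nothing else crosses. The DQBPDs are the reduced diagrams.

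To \emph{exchange the tails} of pipes $a$ and $b$ is to cut both and join the first part of each to the second part of the other. This multiplies the permutation on the right by $t_{ab}$.

\begin{lemma}\label{lem:sign}
Suppose that pipes $a$ and $b$ of a reduced wiring cross at a right angle, with pipe $a$ running parallel to an edge $e$. Then the sign of the crossing is $\sigma(e)\sgn(a-b)$.
\end{lemma}

\begin{proof}
By symmetry assume $b<a$. Pipe $b$ starts on the right-hand side of pipe $a$, so it crosses from that side to the other. If $a$ moves left, right, down or up, then $b$ moves down, up, right or left, respectively. The signs are $1,1,-1,-1$.
\end{proof}

Let $v,v'$ be cells in different rows and different columns, and let $R$ be the rectangle having their centers as opposite corners. An \emph{inner line} of $R$ is a horizontal or vertical segment of edges that passes through the interior of $R$ from one side to the opposite side. A \emph{shortcut} is a curve from $v$ to $v'$ through the interior of $R$ that is monotone in both coordinates and meets no other cell center. It meets each inner line once.

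\begin{definition}\label{def:shortcut}
A \emph{shortcut diagram} for $(w,a)$ consists of cells $v,v'$ as above, one used edge at each of them, and a tiling of all other cells, subject to two conditions:
\begin{enumerate}
\item every edge on an inner line of $R$ is used;
\item adding a shortcut from $v$ to $v'$ gives a reduced wiring for $w$, in which pipe $a$ runs along the shortcut from $v$ to $v'$.
\end{enumerate}
Its weight is given by Definition \ref{def:bwt}. The shortcut has the step weights of a monotone lattice path from $v$ to $v'$. Each of its crossings has the sign it would have if the shortcut met that inner line at a right angle.
\end{definition}

By (1), the cells in the interior of $R$ are crosses, so each inner line lies on a single strand. By (2), these strands are distinct pipes other than $a$. The choice of the curve does not matter and is not part of the data.

\begin{lemma}\label{lem:full}
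Suppose that condition (2) holds for some shortcut that meets every inner line in a used edge. Then condition (1) holds.
\end{lemma}

\begin{proof}
Let $N$ be the number of inner lines. The given shortcut crosses $N$ distinct pipes once each, so each of these pipes separates $v$ from $v'$. Every other shortcut must meet all $N$ pipes. It meets only $N$ edges, so all of these are used. Finally, every edge of an inner line is met by some shortcut.
\end{proof}

Let $m$ be one of the two corners of $R$ other than $v,v'$. The \emph{route} of $m$ is the path $v\to m\to v'$ along two sides of $R$. It is \emph{clear} if none of its edges is used.

\begin{lemma}\label{lem:side}
If the route of $m$ is not clear, then its used edges form a segment that starts at $m$, is contained in one side, and lies on a single pipe. Moreover, one of the following holds.
\begin{enumerate}
\item The pipe is $a$, and that side of $R$ is a single edge.
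\item The pipe is the pipe $b\ne a$ of an inner line. It turns where this line meets the side, and runs straight from there to $m$.
\end{enumerate}
\end{lemma}

We say that the route is \emph{blocked} by this pipe.

\begin{proof}
Let $m=m_0,m_1,\dots,m_K\in\{v,v'\}$ be the cells on one side, and take the largest $i$ such that $m_{i-1}m_i$ is used. If $i=K$, this edge is on pipe $a$. If $i<K$, then $m_i$ is an elbow, and the edge is on the pipe of the inner line at $m_i$. Follow the pipe towards $m$. At each $m_j$ with $0<j<i$ it meets the inner line of a different pipe, so $m_j$ is a cross. It therefore runs straight to $m$. If the pipe is $a$, then $i=K=1$, because the shortcut already crosses the pipes of all inner lines.

Suppose both sides have used edges. Then $m$ is an elbow joining the two sides, or a cross. If the two pipes are different, they already cross inside $R$, and neither tile is possible. Otherwise both are pipe $a$. An elbow would then close the shortcut into a loop, and a cross would make pipe $a$ cross itself.
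\end{proof}

If the route is clear, we may \emph{push} the shortcut onto it, as on the left of Figure \ref{fig:push}. The cells inside its two sides change from straight tiles to crosses, the cells $v,v'$ become straight or elbow tiles, and an elbow of pipe $a$ is laid over whatever occupies $m$. The inverse operation is \emph{cutting} that elbow. We follow its two arms through cross tiles to the nearest cells $v,v'$ that are not crosses, and replace this part of the pipe by a shortcut drawn beside it. Lemma \ref{lem:full} shows that cutting gives a shortcut diagram. Neither operation changes the step weights or the signs of crossings.

\begin{figure}[ht]
\centering
\begin{tabular}{ccc}
\panel{\cut\draw[gray] (2,-.5)--(2,2.5);}&
\panel{\cut\draw[other,->] (2,2.5)--(2,0)--(-.5,0);}&
\panel{\cut\draw[other,->] (-.5,0)--(2,0)--(2,2.5);}\\
$\downarrow$&$\downarrow$&$\downarrow$\\
\panel{\draw[gray] (2,-.5)--(2,2.5);
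\draw[pipe,->] (0,2.5)--(0,0)--(3.5,0);}&
\panel{\draw[pipe,->] (0,2.5)--(0,0)--(-.5,0);
\draw[other,->] (2,2.5)--(2,0)--(3.5,0);
\draw[dotted,very thick] (0,.5)--(2,.5);}&
\panel{\draw[pipe,->] (0,2.5)--(0,2)--(2,2)--(2,2.5);
\draw[other,->] (-.5,0)--(3.5,0);
\draw[dotted,very thick] (1.5,0)--(1.5,2);}\\
clear route&case (i)&case (ii)
\end{tabular}
\caption{Removing a shortcut (dashed). Pipe $a$ is blue and pipe $b$ is red. Cases (i) and (ii) are those of Lemma \ref{lem:IV}, and the dotted line passes through the rung.}\label{fig:push}
\end{figure}

\subsection{Stability}\label{sec:stability}

A \emph{bump tile} consists of two opposite elbows in one cell. Such tiles will occur in the proof.

\begin{lemma}\label{lem:border}
Consider a diagram, possibly with bump tiles, whose tile at $(n,n)$ is a single elbow. Then the other tiles in the last column are straight and horizontal, and the other tiles in the last row are straight and vertical.
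\end{lemma}

\begin{proof}
Suppose an edge between two cells of the last column is used, and take the lowest one. The cell below it is not $(n,n)$, so its bottom edge is unused. The pipe entering that cell from the right must therefore go up. A cell entered by pipes from below and from the right must be left through its top and left sides. Hence a pipe leaves the grid at the top, which is impossible. The statement for the last row follows by reflecting and reversing the pipes.
\end{proof}

If $w(n)=n$, both border edges at $(n,n)$ lie on pipe $n$, so in a DQBPD this tile is an elbow. Deleting the last row and column is then a weight-preserving bijection onto the DQBPDs of size $n-1$. Thus
\[
Z_w:=\sum_{P\in\DQBPD(w)}\bwt(P)
\]
is well defined for $w\in S_\infty$, and $Z_{\id}=1$.

\subsection{Proof of Theorem \ref{thm:main}}\label{sec:proof}

For $w\in S_\infty$ and $a\ne b$, put $\kappa^+_{ab}(w)=[\ell(wt_{ab})=\ell(w)+1]$ and
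\[
\kappa^-_{ab}(w)=q_{ab}\big[\ell(wt_{ab})=\ell(w)-\ell(t_{ab})\big]-p_{w(a)w(b)}\big[\ell(wt_{ab})=\ell(w)-\ell(t_{w(a)w(b)})\big].
\]
The existence part of the next proposition follows the argument of \cite[Proposition 13]{LS}, which treats $p=0$.

\begin{proposition}\label{prop:monk}
The polynomials $F_w=\g^{q,p}_w(x,y)$ are the unique family with $F_{\id}=1$ and
\begin{equation}\label{eq:monk}
(x_a-y_{w(a)})F_w=\sum_{b\ne a}\sgn(b-a)\big(\kappa^+_{ab}(w)+\kappa^-_{ab}(w)\big)F_{wt_{ab}}
\end{equation}
for all $w\in S_\infty$ and $a\ge1$.
\end{proposition}

\begin{proof}
Multiply \eqref{eq:def} by $x_a-y_{w(a)}$. Apply \eqref{eq:qmonk} to $\g^q_u(x)$ at the index $a$, and to $\g^p_v(-y)$ at the index $w(a)$. The terms in which a length goes up form an integer combination of products $\g^q_{u'}(x)\g^p_{v'}(-y)$. Its coefficients can be read off at $q=p=0$, where these products are linearly independent. By \eqref{eq:dmonk}, these terms give the $\kappa^+$ part of \eqref{eq:monk}.

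The terms with coefficient $q_{ab}$ are indexed by length-additive factorizations $w=v^{-1}\cdot u'\cdot t_{ab}$. There are none unless $\ell(wt_{ab})=\ell(w)-\ell(t_{ab})$, and then they sum to $\sgn(b-a)q_{ab}F_{wt_{ab}}$. In the same way, the terms with coefficient $p_{w(a)w(b)}$ are indexed by length-additive factorizations $w=t_{w(a)w(b)}\cdot v'^{-1}\cdot u$. Here $t_{w(a)w(b)}w=wt_{ab}$ is shorter than $w$, so $\sgn(w(b)-w(a))=-\sgn(b-a)$. This gives the $\kappa^-$ part.

For uniqueness, let $\Delta_w$ be the difference of two solutions, and suppose it vanishes in lengths at most $l$. Consider the additive map $\g_\pi(x)\mapsto\Delta_\pi$ on homogeneous polynomials of degree $l+1$. By \eqref{eq:monk}, and by \eqref{eq:qmonk} at $q=0$, it kills $x_a\g_w(x)$ whenever $\ell(w)=l$. These products span, so $\Delta$ vanishes in length $l+1$.
\end{proof}

It remains to prove \eqref{eq:monk} for $Z_w$.

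\begin{setup}
Fix $w$ and $a$, and choose $n>a$ with $w\in S_{n-1}$. All permutations that occur in \eqref{eq:monk} with nonzero coefficient lie in $S_n$, and we work in the $n\times n$ grid.

A \emph{marked diagram} is a pair $(D,m)$, where $D$ is a shortcut diagram for $(w,a)$ and $m$ is a corner of $R$ other than $v,v'$. Let $s(m)$ be the value of $\sigma$ on the first side of the route of $m$. The \emph{contribution} of $(D,m)$ is $s(m)\bwt(D)$. The two markings of $D$ have opposite signs, so
\begin{equation}\label{eq:zero}
\sum_{(D,m)}s(m)\bwt(D)=0.
\end{equation}
By Lemma \ref{lem:side}, each marked diagram has exactly one of the following types.
\begin{itemize}
\item[I.] The route is clear and $m$ is empty.
\item[II.] The route is clear and $m$ is an elbow.
\item[III.] The route is clear and $m$ lies in a domino, or the route is blocked by pipe $a$.
\item[IV.] The route is blocked by a pipe $b\ne a$.
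\end{itemize}
\end{setup}

\begin{remark}
The constructions below follow straight arms through cross tiles, and these arms always end inside the grid. Indeed, pipe $n$ will cross nothing, so Lemma \ref{lem:border} applies unless there is a bump at $(n,n)$. The last row and column then contain no cross, no empty tile, and no elbow of another pipe. Each horizontal (vertical) arm that we follow starts in a column (row) that is not the last. If there is a bump at $(n,n)$, the arms of pipe $a$ there point up and left, and no strand reaches those borders.
\end{remark}

\begin{lemma}\label{lem:I}
The contributions of type I sum to $(x_a-y_{w(a)})Z_w$.
\end{lemma}

\begin{proof}
Pushing is a bijection onto the pairs $(P,m)$ in which $P\in\DQBPD(w)$ and $m=(i,j)$ is an elbow of pipe $a$. The contribution is $s(m)(x_i-y_j)\bwt(P)$. Label a horizontal edge in row $i$ by $x_i$ and a vertical edge in column $j$ by $y_j$. Then $s(m)(x_i-y_j)$ is the label before the elbow minus the label after it. The sum along pipe $a$ telescopes to $x_a-y_{w(a)}$.
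\end{proof}

\begin{lemma}\label{lem:II}
The contributions of type II sum to $\sum_{b\ne a}\sgn(a-b)\,\kappa^+_{ab}(w)Z_{wt_{ab}}$.
\end{lemma}

\begin{proof}
Pushing is a bijection onto the reduced diagrams for $w$ with one bump tile $m$, one of whose arcs lies on pipe $a$ and is marked. Give the bump weight $1$. The contribution is $\sigma(e)$ times the weight, where $e$ is the edge by which the marked arc enters $m$. We distinguish three cases according to the other arc.

\emph{It lies on a loop or on pipe $a$.} Suppose pipe $a$ visits $m$ twice, using the edges $e_1,e_2,e_3,e_4$ in this order. Join $e_2$ to $e_3$ and $e_1$ to $e_4$ instead. This splits off a loop, which meets pipe $a$ nowhere else and so cannot cross it at $m$. Thus we have replaced the bump tile by the other bump tile. The wiring is still reduced, so the loop carries no crossing. Conversely, if pipe $a$ shares a bump with a loop, then changing the bump tile merges them. Since $e_1\perp e_2\perp e_3$, we have $\sigma(e_1)=\sigma(e_3)$. If $W$ is the weight of the diagram with two visits, then its two markings contribute $2\sigma(e_1)W$, while the diagram with the loop contributes $\sigma(e_1)(-2W)$. These cancel.

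\emph{It lies on a pipe $b$ that crosses pipe $a$, say at the cell $c$.} Interchange the segments of the two pipes between $m$ and $c$. The cross at $c$ becomes a bump. The permutation is still $w$, so the number of crossings cannot drop, and $m$ becomes a cross. Marking the arc of pipe $a$ at $c$ gives an involution.

Either both segments keep their directions, or they form an oriented closed curve that is reversed. In the second case the step weights do not change, and the signs of the crossings on the curve are all reversed. There is an even number of these crossings, so their product does not change either.

Now let $e$ be the edge by which pipe $a$ enters the first of the cells $m,c$, and let $e'$ be the edge by which it leaves the second. By Lemma \ref{lem:sign}, the sign of the marking times the sign of the crossing of $a$ and $b$ is $\sigma(e)\sigma(e')\sgn(a-b)$ if the bump comes first. It is $-\sigma(e)\sigma(e')\sgn(a-b)$ if the bump comes second. So these terms cancel.

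\emph{It lies on a pipe $b\neq a$ that does not cross pipe $a$.} Then $\ell(wt_{ab})>\ell(w)$. Exchanging the tails at $m$ gives a wiring for $wt_{ab}$ with at most $\ell(w)+1$ crossings. Hence $m$ becomes a cross, $\kappa^+_{ab}(w)=1$, and we obtain some $P\in\DQBPD(wt_{ab})$. Conversely, if $\kappa^+_{ab}(w)=1$, every such $P$ arises once, as we see by exchanging the tails at the crossing of $a$ and $b$. By Lemma \ref{lem:sign}, the contribution is $\sgn(a-b)\bwt(P)$.
\end{proof}

\begin{lemma}\label{lem:III}
The contributions of type III sum to $0$.
\end{lemma}

\begin{proof}
Push the shortcut onto the route. If $m$ lies in a domino, remove the domino and leave its other cell $h$ empty. If pipe $a$ blocks the route, it now goes from $m$ to a neighbor $h\in\{v,v'\}$ and straight back; erase these two steps and leave $h$ empty. In both cases we get a triple $(P,m,h)$ in which $P\in\DQBPD(w)$, the cell $m$ is on pipe $a$, and $h$ is an empty tile adjacent to $m$.

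Fix such a triple. Let pipe $a$ enter $m$ by $e$ and leave by $e'$, and let $f$ be the edge $mh$. Let $W$ be $\bwt(P)$ with the factor of $h$ replaced by the weight of a domino on $m$ and $h$. Traversing $f$ in both directions gives minus the weight of this domino. By Lemma \ref{lem:full}, the marked diagrams that produce the triple are the following.
\begin{itemize}
\item If $e\perp e'$, cut the elbow at $m$ and place a domino on $m$ and $h$. This contributes $\sigma(e)W$.
\item If $e\perp f$, insert the steps $m\to h\to m$ and cut the turn from $e$ to $f$. This contributes $-\sigma(e)W$.
\item If $f\perp e'$, insert the same steps and cut the turn from $f$ to $e'$. This contributes $-\sigma(f)W$.
\end{itemize}
The total is
\[
\tfrac12\Big(\big(\sigma(e)-\sigma(e')\big)-\big(\sigma(e)-\sigma(f)\big)-\big(\sigma(f)-\sigma(e')\big)\Big)W=0.\qedhere
\]
\end{proof}

The quantum terms come from type IV. To describe them, we need diagrams that may fail to be reduced.

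\begin{definition}
Let $b\ne a$ and $k\ge1$, and let $P$ be a diagram with permutation $wt_{ab}$ and exactly $\ell(w)-2k+1$ cross tiles. A \emph{rung} of $P$ is a sequence $e_0,\dots,e_k$ of used parallel edges lying side by side, such that $e_0$ is on pipe $a$, $e_k$ is on pipe $b$, and these two are traversed in the same direction. Put $\rho=q_{i,i+k}$ if the edges are horizontal and lie in rows $i,\dots,i+k$, and $\rho=p_{j,j+k}$ if they are vertical and lie in columns $j,\dots,j+k$.
\end{definition}

Exchanging the tails of $a$ and $b$ across a rung adds $2k-1$ crossings. It therefore gives a reduced wiring for $w$, in which both new pipes cross each other and all of $e_1,\dots,e_{k-1}$. It follows that $e_0,\dots,e_k$ lie on distinct pipes, and that in $P$ neither $a$ nor $b$ crosses any of these pipes. It also follows that $b<n$, and that pipe $n$ and the loops of $P$ cross nothing. In particular, $\bwt(P)$ is defined.

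Suppose the rung does not reach the bottom border, and let $g_0,\dots,g_k$ be the cells at the ends of its edges towards which $a$ and $b$ travel. None of the $k+1$ pipes can turn at $g_i$ towards another of these cells. If it did, it would have to cross the pipes it meets, and would finally cross $a$ or $b$. So there are two possibilities.
\begin{itemize}
\item All the pipes go straight, and the translate of the rung one step forward is a rung.
\item At least one of $a,b$ turns outward, away from the other. Then the edge next to that elbow along $g_0,\dots,g_k$ is unused, so successively none of these cells is a cross, and no edge $g_{i-1}g_i$ is used.
\end{itemize}
In the second case we call $P$, with this rung and the segment $g=g_0\cdots g_k$, a \emph{front end}. A \emph{back end} is defined in the same way, looking backward from a rung that does not reach the right border.

\begin{lemma}\label{lem:telescope}
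We have
\[
\Big(\sum_{\text{front ends}}-\sum_{\text{back ends}}\Big)\sgn(a-b)\,\rho\,\bwt(P)=\sum_{b\ne a}\sgn(a-b)\,\kappa^-_{ab}(w)Z_{wt_{ab}}.
\]
\end{lemma}

\begin{proof}
Fix $P$. Its rungs fall into maximal chains under forward translation, and $\rho$ is constant on each chain. A chain begins with a back end or at the right border, and it finishes with a front end or at the bottom border. There is a rung at the right border exactly when $k=|a-b|$, and one at the bottom border exactly when $k=|w(a)-w(b)|$. Hence for this $P$,
\[
\Big(\sum_{\text{front ends}}-\sum_{\text{back ends}}\Big)\rho=q_{ab}\big[k=|a-b|\big]-p_{w(a)w(b)}\big[k=|w(a)-w(b)|\big].
\]
For either of these values of $k$, the permutation $wt_{ab}$ differs from $w$ by a transposition of length $2k-1$, on the right or on the left. So $\ell(wt_{ab})\ge\ell(w)-2k+1$. If equality holds, the diagrams $P$ in question are exactly the DQBPDs of $wt_{ab}$. Otherwise there are none. Summing over $P$ proves the lemma.
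\end{proof}

\begin{lemma}\label{lem:IV}
The contributions of type IV sum to the left side of Lemma \ref{lem:telescope}.
\end{lemma}

\begin{proof}
Let the route of $m$ be blocked by $b\ne a$. Give the cells of $R$ local coordinates such that
\[
m=\pt00,\qquad\{v,v'\}=\{\pt0L,\pt K0\},\qquad m':=\pt KL,
\]
and such that pipe $b$ occupies the segment from $m$ to $\pt i0$ and the inner line from $\pt i0$ to $\pt iL$. Here $0<i<K$.

No edge between $\pt0L$ and $\pt iL$ is used. Otherwise, by Lemma \ref{lem:side} for $m'$, the pipe of the inner line at some $\pt{i'}L$ with $0<i'<i$ would cross $b$ at $\pt iL$. But it already crosses $b$ at $\pt{i'}0$. This leaves three cases.
\begin{itemize}
\item[(i)] Pipe $b$ and the route traverse their common edges in opposite directions.
\item[(ii)] They traverse them in the same direction, and $b$ goes straight through $\pt iL$.
\item[(iii)] They traverse them in the same direction, and $b$ turns at $\pt iL$ and continues along the side to $m'$.
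\end{itemize}
If $(D,m)$ is in case (iii), then so is $(D,m')$, and the two contributions cancel. We match the other two cases with the front and back ends; see Figure \ref{fig:push}.

\emph{From marked diagrams to ends.} In case (i), let $\gamma$ be the route of $m$, and put $k=i$. In case (ii), let $\gamma$ be the path from $v$ to $v'$ with corners $\pt iL$ and $\pt i0$, and put $k=L$. In either case the used edges of $\gamma$ form a segment $g$ of length $k$, which $\gamma$ and pipe $b$ traverse in opposite directions.

Move the shortcut onto $\gamma$ and erase both copies of $g$. This exchanges the tails of $a$ and $b$. It removes their crossing, and the two crossings with each of the $k-1$ strands that pass through the interior of $g$. So we obtain a diagram $P$ with permutation $wt_{ab}$ and $\ell(w)-2k+1$ crosses.

Take the edges that leave the cells of $g$ at a right angle, on the side of $g$ containing $\pt0L$. They form a rung of $P$. One of its outer pipes turns outward, at $\pt i0$ in case (i) and at $\pt iL$ in case (ii). We thus have a front end if $v=\pt0L$, and a back end if $v'=\pt0L$.

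\emph{From ends to marked diagrams.} Given an end, exchange the tails of $a$ and $b$ by letting both run along $g$, in opposite directions. Extend the part of the new pipe $a$ on $g$, at both of its ends, through cross tiles to the nearest cells that are not crosses. Call the resulting path $\gamma$. At one end of $g$, the path $\gamma$ turns onto an edge of the rung. At the other end it goes straight, or it turns to the side opposite the rung. In the latter case one pipe of $P$ went straight at $g$, so the other turned outward. The new pipe $b$ therefore goes straight through the first of these two ends.

Keep the new pipe $b$ on the grid, and replace $\gamma$ by a shortcut drawn beside it. The wiring has permutation $w$ and $\ell(w)$ crossings, and the shortcut meets every inner line in a used edge. By Lemma \ref{lem:full} we have a shortcut diagram. If $\gamma$ has one corner, marking this corner gives case (i). If $\gamma$ has two corners, one side of $R$ contains the rung edge of the new pipe $b$, and marking the corner other than $v,v'$ on this side gives case (ii). The two constructions are inverse to each other.

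\emph{Weights.} The two copies of $g$ have step weight $(-1)^k\rho$. Each of the $k-1$ strands through the interior of $g$ is crossed once in each direction, which gives $(-1)^{k-1}$. Let $\tau$ be the value of $\sigma$ on the side from $m$ to $\pt0L$. The inner line of $b$ is parallel to this side, so by Lemma \ref{lem:sign} the crossing of $a$ and $b$ has sign $-\tau\sgn(a-b)$. All other factors are the same in $D$ and $P$. Hence
\[
\bwt(D)=\tau\sgn(a-b)\,\rho\,\bwt(P).
\]
Finally, $s(m)=\tau$ for a front end and $s(m)=-\tau$ for a back end.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Substituting Lemmas \ref{lem:I}, \ref{lem:II}, \ref{lem:III}, \ref{lem:telescope} and \ref{lem:IV} into \eqref{eq:zero} gives
\[
(x_a-y_{w(a)})Z_w+\sum_{b\ne a}\sgn(a-b)\big(\kappa^+_{ab}(w)+\kappa^-_{ab}(w)\big)Z_{wt_{ab}}=0.
\]
This is \eqref{eq:monk}. Since $Z_{\id}=1$, Proposition \ref{prop:monk} gives $Z_w=\g^{q,p}_w(x,y)$.
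\end{proof}

\section{Summing over the loops}\label{sec:loops}

The dominoes and loops can be collected into a determinant. For a set $U$ of cells, let $M_U$ be the matrix with rows and columns indexed by $U$ and the following entries. The diagonal entry at $(i,j)$ is $x_i-y_j$. The entry from a cell to its lower or left neighbor is $-1$. The entry from $(i+1,j)$ to $(i,j)$ is $q_i$, and the entry from $(i,j)$ to $(i,j+1)$ is $p_j$. All other entries are $0$.

\begin{corollary}\label{cor:det}
For $w\in S_n$,
\[
\g^{q,p}_w(x,y)=\sum_P\theta(P)\det M_{U(P)}.
\]
Here $P$ ranges over the DQBPDs of $w$ without loops or dominoes, $U(P)$ is the set of empty cells, and $\theta(P)$ is the product of the step weights and crossing signs.
\end{corollary}

\begin{proof}
Expand $\det M_U$ by cycles. A fixed point gives the weight of an empty tile, and a $2$-cycle gives the weight of a domino. A longer cycle gives minus the product of its step weights, and its two orientations together give the weight of a loop. So $\det M_U$ is the total weight of all ways to fill $U$ with empty tiles, dominoes and disjoint loops. Now apply Theorem \ref{thm:main}.
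\end{proof}

For the longest permutation $w_0\in S_n$, only one term remains. Kirillov \cite[Theorem 1]{Kir} expressed the same sum as a determinant of size $n-1$ whose entries are built from quantum complete and elementary polynomials. The determinant below is larger, but its entries are the variables themselves.

\begin{corollary}
Let $\delta=\{(i,j):i+j\le n\}$. Then
\[
\sum_{u\in S_n}\g^q_u(x)\,\g^p_{uw_0}(-y)=\det M_\delta .
\]
\end{corollary}

\begin{proof}
The left side is $\g^{q,p}_{w_0}(x,y)$. Consider a DQBPD of $w_0$ and a cell $(i,j)$ with $i+j\ge n+1$. By descending induction on $i+j$, its right edge is on pipe $i$ and its bottom edge is on pipe $n+1-j$. The cell is therefore a cross if $i+j>n+1$, and an elbow if $i+j=n+1$. So Corollary \ref{cor:det} has one term, with $\theta(P)=1$ and $U(P)=\delta$.
\end{proof}

At $p=0$ the matrix $M_\delta$ is block triangular, and we recover the product formula that defines $\g^q_{w_0}(x,y)$ in \cite{KM,CF}.

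\section{Future directions}\label{sec:future}

Fulton's universal polynomials allow the two tridiagonal matrices to be replaced by arbitrary Hessenberg matrices. This includes the quantum Schubert polynomials of partial flag varieties \cite{Ful,LS}. A tiling formula in that generality is the natural goal, and we have not obtained one. The additional entries would let a pipe jump over several rows. Our proof uses planarity, and the invariance of the weight of a closed curve under reversal, and both fail for such jumps.

The question in \cite{LOTRZ} of finding a quantum analogue of ordinary pipe dreams is also not settled here. It can now be asked for $\g^{q,p}_w(x,y)$, where the answer should be symmetric under reflection of the grid.

\end{document}
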